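\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\ve{\varepsilon}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\E{\mathbb E}
\def\dd{\mathfrak d}
\def\cite#1{{\rm [#1]}}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Which gaps can follow the terms of an arithmetic progression of primes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p'$ be the prime following $p$. By joining the methods of Green and Tao \cite{GT1} and of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Pintz obtained the following result.

\begin{oldtheorem}[Pintz \cite{P1}]
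If the primes have a level of distribution larger than $1/2$, then for some $d$ there are arbitrarily long arithmetic progressions of primes $p$ with $p'=p+d$.
\end{oldtheorem}

The work of Zhang, Maynard and Tao made the hypothesis unnecessary.

\begin{oldtheorem}[Pintz \cite{P2}, \cite{P3}]
For every $\ell$ there are $d_1<\dots<d_\ell$ and arbitrarily long arithmetic progressions of primes $p$ whose next $\ell$ primes are $p+d_1,\dots,p+d_\ell$.
\end{oldtheorem}

For $\ell=1$ the gap can be taken at most $246$ by \cite{Pol}, and smaller bounds for prime gaps were announced in 2026 (see \cite{Sta} and the introduction of \cite{LM}). Lott and Ponagandla \cite{LP} treated polynomial progressions. In these results one and the same pattern follows every term. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} solved general linear systems in primes with bounded gaps, but without control of the individual gaps.

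We show that the gap after each term can be prescribed separately. The gaps are taken from a set which does not depend on the length of the progression, and which is as large as possible up to a constant factor.

\begin{defn}
A set $\cD$ of positive integers is \emph{universal} if, for every $m$ and every sequence $d_1,\dots,d_m$ in $\cD$, there are arithmetic progressions of primes $p_1<\dots<p_m$, with $p_1$ arbitrarily large, such that
\[
p_j'=p_j+d_j\qquad(1\le j\le m).
\]
\end{defn}

Theorem A says that some one-element set is universal. Call a set \emph{admissible} if each of its finite subsets misses a residue class modulo every prime. Let $K(Y)$ be the largest size of an admissible subset of $[0,Y]$. It is well known that $(1+o(1))Y/\log Y\le K(Y)\le(2+o(1))Y/\log Y$.

\begin{theorem}\label{th1}
Let $U(Y)$ be the largest size of a universal subset of $[1,Y]$. Then, unconditionally,
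\[
\Bigl(\frac13-o(1)\Bigr)K(Y)\le U(Y)<K(Y).
\]
In particular $U(Y)\asymp Y/\log Y$.
\end{theorem}

The upper bound holds because $\{0\}\cup\cD$ must be admissible. One expects this condition to be sufficient as well, but that statement contains the twin prime conjecture and we do not prove it. Nor do we lower the numerical bound for the least gap.

\section{The earlier methods}

Theorems A and B are proved by showing that the primes followed by a given pattern are dense in a set of almost prime tuples, and then applying a relative Szemer\'edi theorem. The bounds announced in \cite{OA} would give the same conclusions from the mere number of such primes. Counting alone does not produce progressions with two different gaps: the primes with gap $d$ and those with gap $d^*$ might lie in Bohr sets which admit no progression of the required mixed type.

We therefore make the Maynard--Tao sieve \cite{May} work inside every nil-Bohr set. This idea comes from Matom\"aki and Shao \cite{MS} and from \cite{BST}, and it rests on a theorem of Shao and Ter\"av\"ainen \cite{ST}.

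Banks, Freiberg and Maynard \cite{BFM} showed how to find primes in different parts of a tuple. Merikoski \cite{Mer}, using the sieve of Chen \cite{Ch}, found primes in two out of any four large parts. We need this inside nil-Bohr sets, where the level $1/2$ for primes that he uses is not available. We show instead that a sieve majorant of the number of primes in a part is concentrated around its mean.

\section{The principal idea of the proof}

Step 1. We evaluate sieve sums twisted by a nilsequence. It is essential that the permitted level does not depend on the degree of the nilsequence.

Step 2. We deduce that two out of four parts of a tuple contain primes, with positive weight inside every nil-Bohr set.

Step 3. We model each pattern of primes by a bounded function. By Step 2, at most points $x$ \emph{every} subtuple of a given tuple has a pattern whose model is not small at $x$. We colour $x$ by the list of these patterns. On a monochromatic progression each term can then be given any pattern from the list.

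A combinatorial argument then yields the following sharper form of Theorem~\ref{th1}.

\begin{theorem}\label{th2}
Let $\ve>0$ and let $\cH$ be an admissible set of non-negative integers with $|\cH|\ge C(\ve)$. Then there are $h_0\in\cH$ and a universal set $\cD\subseteq\cH-h_0$ with $|\cD|\ge(1/3-\ve)|\cH|$. If $\cH$ is infinite, the same holds with $h_0+\cD$ of upper relative density at least $1/3-\ve$ in $\cH$.
\end{theorem}

\section{Further results}

The corresponding improvement of Theorem B also has the best possible order.

\begin{theorem}\label{th3}
Fix $\ell$. For large $Y$ there is a family of $\gg_\ell(Y/\log Y)^\ell$ sets $D\subseteq[1,Y]$, each of size $\ell$, with the following property. For any members $D_1,\dots,D_m$ there are arithmetic progressions of primes $p_1<\dots<p_m$, with $p_1$ arbitrarily large, such that the $\ell$ primes following $p_j$ form the set $p_j+D_j$. Any such family has $\ll_\ell(Y/\log Y)^\ell$ members.
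\end{theorem}

Li and Ma \cite{LM} proved that the gaps occurring infinitely often between consecutive primes have lower density at least $1/6$. Their combinatorial argument applies here too.

\begin{theorem}\label{th4}
The integers $d$ for which there are arbitrarily long arithmetic progressions of primes $p$ with $p'=p+d$ have lower density at least $1/6$.
\end{theorem}

\section{Preparation. Notation}

Fix a finite admissible set $\cH\subseteq[0,L]$. We let $N\to\infty$ along a non-principal ultrafilter, so that bounded quantities have limits; $o(1)$ means that the limit is $0$. Put
\[
w=\log\log N,\quad z=e^{w^2},\quad W=\prod_{p\le w}p,\quad Z=\prod_{p\le z}p,\quad B=\frac{\varphi(W)}W\log N.
\]
Thus $W=(\log N)^{1+o(1)}$. Choose $0\le b<W$ with $(b+h,W)=1$ for all $h\in\cH$. We write $n=Wx+b$ and $X=WN+b$, and $\E$ is the average over $1\le x\le N$. We denote by $\cP$ the set of primes and by $\tau$ the divisor function. An integer is \emph{$\rho$-rough} if all its prime factors exceed $N^\rho$.

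All weights below are $N^{o(1)}$ in size. So we may, and will, ignore the $O(\sqrt X)$ values of $n$ for which some $n+h$, $0\le h\le L$, is a proper prime power or is at most $\sqrt N$.

A \emph{nilsequence} is a function $\xi(x)=\Theta(g^xg_0\Gamma)$ on a fixed nilmanifold $G/\Gamma$, with $G$ connected and simply connected. Here $g,g_0$ and the real function $\Theta$ may depend on $N$, but $\Theta$ has bounded Lipschitz norm. Nilsequences of bounded step form a vector space which is closed under composition with Lipschitz functions.

For smooth $u$ on $[0,\infty)$ supported in $[0,1]$, let
\[
\lambda_u(n)=\sum_{d\mid n}\mu(d)u(\log_Nd),\qquad \log_Nd=\frac{\log d}{\log N}.
\]
We use the following form of \cite{Pol, Lemma 4.1}. The norm is the $C^{r_0}$ norm, with $r_0$ large in terms of $r$.

\begin{lemma}\label{l1}
Let $V$ be a squarefree multiple of $W$ with $\sum_{p\mid V}(\log p)/p\le(\log N)^{1/4}$. For $p\nmid V$ and $J\subseteq\{1,\dots,r\}$ let $g_p(J)$ be $1$, $1/p$ or $O(p^{-2})$ according as $|J|=0$, $|J|=1$ or $|J|\ge2$. Then
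\begin{multline*}
\sum_{(d_je_j,V)=1}\ \prod_{j\le r}\mu(d_j)\mu(e_j)u_j(\log_Nd_j)v_j(\log_Ne_j)\prod_{p\nmid V}g_p(\{j:p\mid d_je_j\})\\
=\Bigl(\frac V{\varphi(V)\log N}\Bigr)^r\Bigl(\prod_j\int_0^\infty u_j'v_j'+o\Bigl(\prod_j\|u_j\|\|v_j\|\Bigr)\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Extend the functions smoothly to $\mathbb R$ and write $e^tu_j(t)=\int\hat u_j(y_j)e^{-iy_jt}dy_j$. Put $s_j=(1+iy_j)/\log N$, and define $\hat v_j,y_j',s_j'$ likewise. The sum becomes an integral of an Euler product with factors
\[
1-\sum_j\bigl(p^{-1-s_j}+p^{-1-s_j'}-p^{-1-s_j-s_j'}\bigr)+O(p^{-2})\qquad(p\nmid V).
\]
The product is $O(\log^{3r}N)$, so we may assume $|y_j|,|y_j'|\le\sqrt{\log N}$. Comparison with the zeta function then shows that it is $(1+o(1))\prod_j\frac V{\varphi(V)}\frac{s_js_j'}{s_j+s_j'}$. Finally
\[
\iint\frac{(1+iy)(1+iy')}{2+iy+iy'}\hat u(y)\hat v(y')\,dy\,dy'=\int_0^\infty u'v'.\qedhere
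\]
\end{proof}

\section{The execution of Step 1}

Let $\xi$ be a nilsequence. Then $\psi(n)=\xi((n-b)/W)$ extends to a polynomial nilsequence defined for all integers $n$. We use the terminology of \cite{GT3} and four known results.

\smallskip
(a) \emph{Factorization} (\cite{GT3, Theorem 1.19}, in the form derived in \cite{GT4, Section 2}). Given $A$ and $A_1$, there is $M$ with $\log^AN\le M\le(\log N)^{O(1)}$, and a partition of $[1,X]$ into at most $M^{C_1}$ progressions $P$ of a common difference $q\le M$, such that
\[
\psi(n)=\Theta_P(g_P(n)\Gamma_P)+O(1/M)\qquad(n\in P).
\]
The nilmanifolds have bounded dimension and degree and $M^{C_1}$-rational Mal'cev bases. The functions $\Theta_P$ are bounded, with Lipschitz norm at most $M^{C_1}$. The sequence $(g_P(n)\Gamma_P)_{n\le X}$ is totally $M^{-A_1}$-equidistributed. The constant $C_1$ does not depend on $A_1$.

\smallskip
(b) (\cite{GT3, Theorem 2.9}; see \cite{ST, Section 3}.) Suppose that a polynomial sequence $(g(y)\Gamma)_{y\le Y}$, on a nilmanifold with a $\delta^{-1}$-rational basis, is not totally $\delta$-equidistributed. Then there are a non-trivial horizontal character $\eta$ with $|\eta|\le\delta^{-O(1)}$ and a positive integer $r\ll1$ such that the coefficients of $\eta(g(y))=\sum\alpha_jy^j$ satisfy $\|r\alpha_j\|\le\delta^{-O(1)}Y^{-j}$ for $j\ge1$.

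\smallskip
(c) (\cite{GT4, Section 3}.) If $\|\beta d^j\|\le\ve$ for at least $\delta D$ positive integers $d\le2D$, and $\ve\le\delta^{C(j)}$, then $\|r\beta\|\le\delta^{-O(1)}\ve D^{-j}$ for some $1\le r\le\delta^{-O(1)}$.

\smallskip
(d) (\cite{ST, Theorem 1.4}.) For every $A$ there is $C$, depending only on $A$ and on the dimension and degree of the nilmanifold, such that with $Z_0=\prod_{p\le\log^CX}p$,
\[
\sum_{d\le X^{0.3}}\max_{(c,d)=1}\Bigl|\sum_{\substack{n\le X\\ n\equiv c\,(d)}}\Bigl(\Lambda(n)-\frac{dZ_0}{\varphi(dZ_0)}1_{(n,Z_0)=1}\Bigr)\psi(n)\Bigr|\ll\frac X{\log^AX}.
\]
Necessarily $C\ge A$, as one sees by taking $d=1$ and $\psi(n)=e(n/p)$ with $p$ the first prime above $\log^CX$. Since $A$ is arbitrary, the factor $dZ_0/\varphi(dZ_0)$ may therefore be replaced by $Z_0/\varphi(Z_0)$.

\begin{lemma}\label{l2}
Fix $A>0$ and $\sigma<1$. There is a partition of $[1,X]$ into $(\log N)^{O(1)}$ progressions of a common difference $q\le(\log N)^{O(1)}$, and a bounded function $\psi^\flat$ constant on each of them, such that
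\[
\sum_{d\le N^\sigma}\max_c\Bigl|\sum_{n\le X,\ n\equiv c\,(d)}(\psi-\psi^\flat)(n)\Bigr|\ll\frac X{\log^AN}.
\]
\end{lemma}

\begin{proof}
Apply (a) with $A+1$ in place of $A$ and with $A_1$ large. Put $\psi^\flat=\int\Theta_P$ on $P$, and $\delta=M^{-2C_1-1}$. Given $P$, call $d$ bad if for some $0\le c<d$ the sequence $(g_P(dy+c)\Gamma_P)_{y\le X/d}$ is not totally $\delta$-equidistributed.

If $d$ is not bad, then $\Theta_P(g_P(n)\Gamma_P)-\int\Theta_P$ has sum $O(\delta M^{C_1}X/d)$ over the part of $P$ in any class modulo $d$. So it suffices to show that each interval $[D,2D)$ with $D\le N^\sigma$ contains at most $\delta D$ bad integers.

Suppose not. By (b), a single character $\eta$ serves for $\delta^{O(1)}D$ values of $d$. Write $\eta(g_P(n))=\sum\beta_in^i$. For these $d$, with $c=c(d)$ and a bounded $r$ that we may take fixed,
\[
\Bigl\|rd^j\sum_{i\ge j}\binom ij\beta_ic^{i-j}\Bigr\|\le\delta^{-O(1)}(D/X)^j\qquad(j\ge1).
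\]
We show by downward induction on $j\ge1$ that $\|r_j\beta_i\|\le\delta^{-O(1)}X^{-i}$ for all $i\ge j$, with some $1\le r_j\le\delta^{-O(1)}$. Multiply the last display by $r_{j+1}$, which is $1$ at the first step. As $c<d<2D\le X$, each term with $i>j$ is within $\delta^{-O(1)}(D/X)^j$ of an integer. Hence so is $rr_{j+1}\beta_jd^j$, and (c) completes the step.

It follows that $e(r_1\eta(g_P(n)))$ is almost constant for $n\le\delta^{O(1)}X$. But $e(r_1\eta)$ has mean zero and Lipschitz norm at most $\delta^{-O(1)}$. None of these exponents depends on $A_1$, so this contradicts (a) when $A_1$ is large.
\end{proof}

A \emph{divisor sum of level $\sigma$} is a function
\[
U(n)=1_{(n,Z)=1}\sum_{d\mid n}a(d),
\]
where $a(d)\ll\tau(d)^{O(1)}$ is supported on squarefree $d\le N^\sigma$ coprime to $Z$. Its \emph{density} is
\[
\dd(U)=\log N\cdot\frac{\varphi(Z)}Z\sum_d\frac{a(d)}d.
\]
Lemma~\ref{l1} with $V=Z$ gives
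\begin{equation}\label{dens}
\dd\bigl(1_{(\cdot,Z)=1}\lambda_u\lambda_v\bigr)=\int_0^\infty u'v'+o(1).
\end{equation}

\begin{lemma}\label{l3}
Let $\cH'\subseteq[0,L]$ consist of $k$ integers $h$ with $(b+h,W)=1$. Let $U_h$ be divisor sums of bounded density whose levels have a fixed sum $\sigma<1$. Then for every nilsequence $\xi$,
\begin{equation}\label{indep}
B^k\,\E\,\xi(x)\prod_{h\in\cH'}U_h(n+h)=\E\xi\cdot\prod_{h\in\cH'}\dd(U_h)+o(1).
\end{equation}
If $\sigma<1/4$, one of the $U_h$ may be $\Lambda/\log N$, counted with level $0$ and density $1$.
\end{lemma}

\begin{proof}
Expand the divisor sums. Only pairwise coprime divisors $d_h$ occur, since $z>L$. Detect the condition that $\prod(n+h)$ has no prime factor in $(w,z]$ by inclusion--exclusion, truncated at $J=\lfloor w^2\rfloor$ primes. This introduces moduli at most $z^{J+1}=N^{o(1)}$. By Bonferroni's inequalities the relative error is
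\[
\ll\frac{(k\sum_{p\le z}1/p)^{J+1}}{(J+1)!}\ll e^{-J},
\]
which is less than any power of $1/\log N$.

We are left with sums of $\psi$ over residue classes to moduli $d\le N^{\sigma+o(1)}$, each modulus carrying total weight $\ll\tau(d)^{O(1)}$. By Lemma~\ref{l2}, Cauchy's inequality and the trivial bound, we may replace $\psi$ by $\psi^\flat$ while saving any prescribed power of $\log N$. After this we restore the exact coprimality condition.

Now sum $\prod U_h(n+h)$ over the set $P_b$ of $n\equiv b\pmod W$ in one progression $P$ of Lemma~\ref{l2}. All prime factors of $q$ are below $z$. If one of them divides $\prod(n+h)$ on $P_b$, the sum is zero. Otherwise the same truncation, applied to the primes not dividing $q$, gives the main term
\begin{equation}\label{piece}
|P_b|\prod_{w<p\le z,\ p\nmid q}\Bigl(1-\frac kp\Bigr)\prod_h\sum_d\frac{a_h(d)}d.
\end{equation}
Here we have dropped the coprimality of the $d_h$, at a cost of $|P_b|(\log N)^{O(1)}/z$. We have
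\[
\sum_{p\mid q,\ p>w}\frac1p\ll\frac{\log q}{w\log w}=o(1).
\]
So the first case covers $o(N)$ values of $x$, and the first product in \eqref{piece} is $(1+o(1))\bigl(W\varphi(Z)/(Z\varphi(W))\bigr)^k$. Also $\E\psi^\flat(n)=\E\xi+o(1)$ by Lemma~\ref{l2} with $d=W$. This proves \eqref{indep}.

If $U_{h_0}=\Lambda/\log N$, expand only the other factors. In the resulting classes $n+h_0$ is coprime to the modulus, so (d) replaces $\Lambda$ by $(Z_0/\varphi(Z_0))1_{(\cdot,Z_0)=1}$. Then argue as before, sifting $n+h_0$ only up to $\log^CX$. One factor $\varphi(Z)/Z$ in the main term becomes $\varphi(Z_0)/Z_0$, and it cancels against $Z_0/\varphi(Z_0)$.
\end{proof}

\section{The execution of Step 2}

Let $\theta>0$ be small and let $R$ be the indicator function of the $\theta$-rough numbers. A \emph{rough sum of level $\sigma\le1$} is a function $T(n)=R(n)\sum_{d\mid n}a(d)$, where $|a|\le1$ and $a$ is supported on squarefree $\theta$-rough $d\le N^\sigma$. We put
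\[
\dd(T)=\frac{e^{-\gamma}}\theta\sum_d\frac{a(d)}d.
\]
The usual upper bound sieve of level just below $1/2$ majorizes the primes with density just above $4$. We must get below $4$, and for this we use a weight of Chen's type \cite{Ch}.

\begin{lemma}\label{l4}
There is an absolute $c_1>0$ with the following property. For all small $\theta$ there are rough sums $T_1,T_2$, of levels $1/2-2\sqrt\theta$ and $3/4$, such that $T_2\ge0$, $T_1(n)+T_2(n)\ge1_\cP(n)$ for $n>\sqrt N$, and
\[
1\le\dd(T_1)\le5,\qquad(1/4+c_1)\dd(T_1)+\dd(T_2)\le1.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be a small absolute constant, and put
\[
\vartheta=\tfrac12-2\sqrt\theta,\quad D=N^\vartheta,\quad s=3+\kappa,\quad y_1=D^{1/s},\quad y_2=y_1^{1+\kappa}.
\]
Sift by the primes in $(N^\theta,y_1)$ with the linear sieve \cite{FI, Chapters 11--12}. Let $\sigma_D^-(n)\le\sigma_D^+(n)$ be the lower and upper sums with moduli at most $D$. They equal $1$ when $n$ has none of these prime factors, and $\sigma_D^-\le0\le\sigma_D^+$ otherwise. With $p,p_i$ running over the primes in $[y_1,y_2)$, set
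\[
T_1=R\Bigl(\sigma_D^+-\frac12\sum_{p\mid n}\sigma^-_{D/p}\Bigr),\qquad
T_2=R\,\sigma_{y_1}^+\sum_{\substack{p_1<p_2<p_3\\ p_1p_2p_3\mid n}}1.
\]
The levels are as stated. Let $n$ be $\theta$-rough. If it has a prime factor below $y_1$, then $T_1\ge0$. Otherwise $T_1+T_2=1-j/2+\binom j3\ge0$, where $j$ counts its prime factors in $[y_1,y_2)$. For a prime $n>\sqrt N$ this equals $1$.

The linear sieve functions satisfy
\begin{align*}
sF(s)&=2e^\gamma\Bigl(1+\int_2^{s-1}\frac{\log(t-1)}t\,dt\Bigr)&&(3\le s\le5),\\
sf(s)&=2e^\gamma\log(s-1)&&(2\le s\le4).
\end{align*}
Writing $p=y_1^v$, we obtain
\begin{align*}
\dd(T_1)&\le\frac2\vartheta\Bigl(1+\int_2^{s-1}\frac{\log(t-1)}t\,dt-\frac12\int_1^{1+\kappa}\frac{s\log(s-v-1)}{(s-v)v}\,dv\Bigr)+o(1)\\
&=\frac2\vartheta\Bigl(1+\frac{\kappa^2}4-\frac{3\kappa^2}8+O(\kappa^3)\Bigr)+o(1).
\end{align*}
Also $\dd(T_2)\ll\kappa^3$. Upper and lower main terms lie on the two sides of the sieve product, so $\dd(T_1)\ge e^{-\gamma}(s/\vartheta)(1-\kappa/2)-o(1)>1$. For small $\kappa$ and $\theta$ we get $\dd(T_1)/4+\dd(T_2)\le1-\kappa^2/10$. Take $c_1=\kappa^2/50$.
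\end{proof}

\noindent{\bf The weights.} We follow \cite{May} and \cite{Pol}. For a function $\Phi$ of $k$ non-negative variables $t_h$, $h\in\cH'$, put
\[
I=\int\Phi^2,\qquad J_h=\int\Bigl(\int\Phi\,dt_h\Bigr)^2,\qquad J_{h,h'}=\int\Bigl(\iint\Phi\,dt_h\,dt_{h'}\Bigr)^2.
\]
Fix small $\ve,\theta>0$ and let $k$ be large. Put $a=\ve\theta/(8k\log k)$, and let $g(t)=1/(t+a)$ on $[0,a\sqrt k]$ and $g=0$ elsewhere. Then $\gamma_1=\int g$ lies in $[\frac12\log k,\log k]$, $\gamma_2=\int g^2$ lies in $[1/(2a),1/a]$, and $\int tg^2\le\gamma_1$.

If the $t_h$ are independent with density $g^2/\gamma_2$, their sum has mean at most $\ve\theta/4$. It therefore exceeds $\theta/4$ with probability at most $\ve$. So for $\Phi=1_{\sum t_h\le\theta/2}\prod g(t_h)$, both $I/\gamma_2^k$ and $J_h/(\gamma_1^2\gamma_2^{k-1})$ lie in $[1-\ve,1]$, while $J_{h,h'}\le\gamma_1^4\gamma_2^{k-2}$.

Approximate this function in $L^2$ and normalize. We obtain a finite sum $\Phi=\sum_i\prod_hu_{i,h}'(t_h)$, with $u_{i,h}$ smooth and supported in $[0,\theta_{i,h}]$, where $\sum_h\theta_{i,h}\le\theta$. It satisfies
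\begin{equation}\label{IJ}
I=1,\qquad J_h=(1+O(\ve))J,\qquad J_{h,h'}\le(1+O(\ve))J^2,
\end{equation}
where $J=\gamma_1^2/\gamma_2$, so that $kJ\ge\ve\theta(\log k)/32$. Put
\[
Q(n)=\sum_i\prod_{h\in\cH'}1_{(n+h,Z)=1}\lambda_{u_{i,h}}(n+h).
\]

A \emph{test} is a set $\cH'\subseteq\cH$ together with a family $\cE$ of subsets of $\cH'$, of one of two kinds. The constants $k_0,k_\ell$ are chosen in the next lemma and do not depend on $\cH$.
\begin{enumerate}
\item[(I)] $\cH'$ is divided into four parts of size $k_0$, and $\cE$ consists of the sets meeting at least two parts.
\item[(II)] $|\cH'|=k_\ell$, and $\cE$ consists of the sets with more than $\ell$ elements.
\end{enumerate}

\begin{lemma}\label{l5}
For suitable $k_0$ and $k_\ell$, each test has a weight $Q$ and a constant $0<c\le1$ such that for every nilsequence $0\le\xi\le1$, of any step,
\[
B^k\,\E\,\xi(x)Q(n)^2\,1_\cE(\{h\in\cH':n+h\in\cP\})\ge c\,\E\xi-o(1).
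\]
\end{lemma}

\begin{proof}
Take $\ve$ small in terms of $c_1$, then $\theta$ so small that $\theta^{-4}e^{-1/\sqrt\theta}\le\ve$, and then $k$ large. Write $\langle\Psi\rangle=B^k\E\,\xi Q^2\Psi$ and $\bar\xi=\E\xi$, and put $\dd_i=\dd(T_i)$.

If $n+h$ is $\theta$-rough, the factor belonging to $h$ in each term of $Q$ is the constant $u_{i,h}(0)=-\int u'_{i,h}$. Hence Lemma~\ref{l3} and \eqref{dens} give
\begin{equation}\label{m1}
\langle1\rangle=\bar\xi+o(1),\qquad\langle1_\cP(n+h)\rangle\ge J_h\bar\xi-o(1).
\end{equation}
We claim also that, for $h\ne h'$,
\begin{equation}\label{m2}
\begin{aligned}
\langle T_i(n+h)\rangle&=(\dd_i+O(\ve))J_h\bar\xi+o(1),\\
\langle T_1(n+h)T_1(n+h')\rangle&=(\dd_1^2+O(\ve))J_{h,h'}\bar\xi+o(1).
\end{aligned}
\end{equation}
First replace the factors of $Q$ at $h$, and at $h'$, by constants as above. The fundamental lemma of the sieve gives divisor sums $R^-\le R\le R^+$ of level $\sqrt\theta$, with densities $e^{-\gamma}\theta^{-1}(1+O(e^{-1/\sqrt\theta}))$. Replace $R$ by $R^+$ in each $T_i$. Lemma~\ref{l3} then gives the main terms, since the total level is at most $1-2\sqrt\theta+2\theta<1$.

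To bound the error of this replacement, use $|R-R^+|\le R^+-R^-$ and $0\le R\le R^+$, and replace $a(d)$ by $|a(d)|$. The remaining weight is non-negative and $\sum|a(d)|/d\ll1/\theta$. So Lemma~\ref{l3} bounds the errors by $O(\ve)J_h\bar\xi+o(1)$ and $O(\ve)J_{h,h'}\bar\xi+o(1)$ respectively. This proves \eqref{m2}. Since $T_1^2\ll_\theta R^+$, we have in the same way $\langle T_1(n+h)^2\rangle\ll_\theta J\bar\xi+o(1)$.

Consider one part in a test of kind (I). Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the sums of $1_\cP,T_1,T_2$ over the numbers $n+h$ with $h$ in this part. Put $\mu=k_0J$, which tends to infinity with $k_0$. By \eqref{IJ}--\eqref{m2}, for large $k_0$,
\[
\langle(\Sigma_1-\dd_1\mu)^2\rangle\le\bigl(O(\ve\mu^2)+O_\theta(\mu)\bigr)\bar\xi+o(1)\ll\ve\mu^2\bar\xi+o(1).
\]
Lemma~\ref{l4} gives the pointwise inequality
\[
\Sigma_0\le\dd_1\mu\,1_{\Sigma_0>0}+|\Sigma_1-\dd_1\mu|+\Sigma_2.
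\]
Average it and use Cauchy's inequality. This yields
\[
\dd_1\langle1_{\Sigma_0>0}\rangle\ge(1-\dd_2-O(\sqrt\ve))\bar\xi-o(1),
\]
and so $\langle1_{\Sigma_0>0}\rangle\ge(1/4+c_1/2)\bar\xi-o(1)$. Add these bounds for the four parts and subtract $\langle1\rangle$. The number of parts containing a prime, minus one, is at most $3\cdot1_\cE$. So the assertion holds with $c=2c_1/3$.

For kind (II), choose $k$ with $\sum J_h\ge\ell+1$. The number of primes is at most $\ell+k1_\cE$, so \eqref{m1} gives the assertion with $c=1/k$.
\end{proof}

\section{The execution of Step 3}

\begin{theorem}\label{th5}
Let $\cH\subseteq[0,L]$ be admissible and fix $\ell$. There is a family $\cS$ of subsets of $\cH$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every test $(\cH',\cE)$, the families $\cS$ and $\cE$ have a common member.
\item[\rm(ii)] For every $m$ and all $S_1,\dots,S_m\in\cS$ there are arithmetic progressions $n_1<\dots<n_m$, with $n_1$ arbitrarily large, such that the primes in $[n_j,n_j+L]$ are exactly the elements of $n_j+S_j$.
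\end{enumerate}
\end{theorem}

It suffices to find, for each $m\ge3$, a family satisfying (i) for which every word $S_1,\dots,S_m$ is realized by an increasing or a decreasing progression. Indeed, one family then serves for infinitely many $m$. Any word is a segment of a palindrome of such a length, so (ii) follows. We fix $m$, and may assume that at least one test exists.

\medskip\noindent{\bf Passing to almost primes.} Let $\rho>0$ be small. For a test $t=(\cH',\cE)$ and $S\in\cE$, put $f_{t,S}(x)=B^kQ(n)^2$ if all $n+h$, $h\in\cH'$, are $\rho$-rough and the primes in $[n,n+L]$ are exactly $n+S$. Otherwise put $f_{t,S}(x)=0$. Then $f_{t,S}\ll_\rho B^k$. We claim that for nilsequences $0\le\xi\le1$,
\begin{equation}\label{low}
\E\,\xi\sum_{S\in\cE}f_{t,S}\ge c\,\E\xi-O_t(\rho^2)-o(1).
\end{equation}
We must bound the weight of the $n$ counted in Lemma~\ref{l5} but not here. The first estimate is that of \cite{P1, Lemma 4} and \cite{Pol, Proposition 4.2}.

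If $p\mid n$, then $\lambda_u(n)$ is the sum over $d\mid n$, $p\nmid d$, formed with the function $u(\cdot)-u(\cdot+\log_Np)$, whose norm is $O(\log_Np)$. By Lemma~\ref{l1} with $V=Zp$, the divisor sum $1_{(n,Z)=1}\sum_{z<p\le N^\rho}1_{p\mid n}\lambda_u\lambda_v$ has density
\[
\ll\sum_{p\le N^\rho}\frac{(\log_Np)^2}p\ll\rho^2.
\]
By Lemma~\ref{l3}, the $n$ with some $n+h$ not $\rho$-rough thus have weight $O_t(\rho^2)+o(1)$.

Next fix a smooth $\chi$ with $\chi(0)=1$, supported in $[0,\rho']$, where $\rho'\le\rho$ is small in terms of $m$ and $\cH$. Then $\lambda_\chi=1$ on $\rho$-rough numbers. Suppose that all $n+h$, $h\in\cH'$, are $\rho$-rough, and that $n+h^*$ is prime for some $h^*\in[0,L]\setminus\cH'$. Then $(b+h^*,W)=1$. Lemma~\ref{l3}, applied to $k+1$ factors $1_{(\cdot,Z)=1}\lambda_\chi^2$, shows that this happens for $O_{\rho,\chi}(NB^{-k-1})$ values of $x$. Their weight is $o(1)$, and \eqref{low} follows.

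\medskip\noindent{\bf The majorant.} Let $\nu(x)$ be the average, over all tests, of
\[
B^k\Bigl(\int_0^\infty\chi'^2\Bigr)^{-k}\prod_{h\in\cH'}\lambda_\chi(Wx+b+h)^2.
\]
Then $f_{t,S}\le C\nu$, with $C$ independent of $N$.

Take $O_m(1)$ pairwise non-proportional linear forms $L_i$ with coefficients $O_m(1)$, and any integers $e_i\ll N$. The mean of $\prod\nu(L_i(\mathbf y)+e_i)$ over a box with sides $\asymp N$ is $1+o(1)$. To see this, expand the product; the moduli are at most $N^{1/2}$ if $\rho'$ is small. No prime $p\le w$ divides any of the forms $W(L_i+e_i)+b+h$. A prime $p>w$ divides one given form with density $1/p$, and two different forms with density at most $1/p^2$. Lemma~\ref{l1} with $V=W$ now gives the assertion.

Choose a prime $N'\in[4N,8N]$, and regard $\nu$ as a function on $\mathbb Z_{N'}$ through the representatives $1,\dots,N'$. Subdividing into small boxes, as in \cite{GT1, Section 9}, we obtain the linear forms condition on $\mathbb Z_{N'}$ up to any order that we need. Functions on $[1,N]$ are extended by zero, and $U^m$ is the Gowers norm on $\mathbb Z_{N'}$. We use three results; see also \cite{BST, Section 3}.

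\smallskip
(e) (\cite{DK, Corollary 4.4}.) If $0\le f\le C\nu$ and $\|\nu-1\|_{U^{2m}}=o(1)$, then $\|f-g\|_{U^m}=o(1)$ for some $0\le g\le C$.

\smallskip
(f) (\cite{GTZ}; \cite{GT2, Corollary 11.6}.) A bounded function on $[1,N]$ with $U^m$ norm at least $\ve$ has correlation $\gg_\ve1$ with a nilsequence of step less than $m$ bounded by $1$. Conversely, if $\E|f|\ll1$ and $\|f\|_{U^m}=o(1)$, then $\E f\xi=o(1)$ for every nilsequence $\xi$ of step less than $m$.

\smallskip
(g) (\cite{GT1, Proposition 5.3}, whose proof uses only the linear forms condition.) If $|f_j|\ll\nu+1$ and some $\|f_j\|_{U^m}\le\ve$, then the mean of $\prod_{j=1}^mf_j(x+jy)$ over $x,y\in\mathbb Z_{N'}$ is $O(\ve)+o(1)$.

\medskip\noindent{\bf The models.} Let $g_{t,S}$ be given by (e) for $f_{t,S}$. We may restrict $g_{t,S}$ to $[1,N]$. Indeed, multiplication by a fixed trapezoid function of $x/N'$ is bounded in $U^m$, because its Fourier series converges absolutely. And $\nu+1$, restricted to the two short sloping parts, has small $U^m$ norm by the estimate on boxes above.

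From now on nilsequences have step less than $m$. Let $\eta>0$. Choose a nilsequence $\Xi_{t,S}$ for which $\lim\E(g_{t,S}-\Xi_{t,S})^2$ is within $\eta^2$ of its infimum over all nilsequences. By truncation we may assume $0\le\Xi_{t,S}\le C$. Comparing with $\Xi_{t,S}+a\xi$ for real $a$, we find that
\begin{equation}\label{orth}
|\lim\E(g_{t,S}-\Xi_{t,S})\xi|\le\eta\quad\text{for every nilsequence }|\xi|\le1.
\end{equation}
By (e) and (f), therefore,
\begin{equation}\label{close}
\lim\|f_{t,S}-\Xi_{t,S}\|_{U^m}\to0\quad\text{as }\eta\to0.
\end{equation}

Put $\Xi_t=\sum_{S\in\cE}\Xi_{t,S}$, and take $\xi=\max(c-\Xi_t,0)$. This is a nilsequence with values in $[0,1]$. By \eqref{low}, (f) and \eqref{orth},
\[
\lim\E\xi^2=\lim\E(c-\Xi_t)\xi\ll_t\rho^2+\eta.
\]
We now fix $\rho$ small in terms of $\cH$ and $\ell$; this also fixes $\chi$ and $C$. For small $\eta$, at least $N/2$ values of $x$ then satisfy $\Xi_t(x)\ge c/2$ for all tests $t$ simultaneously.

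\medskip\noindent{\bf Completion of the proof.} Let $\delta$ be the least of the numbers $c/2^{k+1}$ over all tests. Put $\Xi_S=\sum_t\Xi_{t,S}$ and $f_S=\sum_tf_{t,S}$. Colour $x$ by the family
\[
\cS(x)=\{S\subseteq\cH:\Xi_S(x)\ge\delta\}.
\]
For the $N/2$ values just found, $\cS(x)$ satisfies (i). So one family $\cS$ satisfying (i) is the colour of $\gg_\cH N$ values of $x$. By Szemer\'edi's theorem and Varnavides' averaging argument, these values contain $\gg_{m,\cH}N^2$ progressions of length $m$. Thus, for any $S_1,\dots,S_m\in\cS$,
\[
\sum_{x,y\in\mathbb Z_{N'}}\prod_{j=1}^m\Xi_{S_j}(x+jy)\gg N^2,
\]
with a constant independent of $\eta$. If $\eta$ is small enough, \eqref{close} and (g) allow us to replace the $\Xi_{S_j}$ by the $f_{S_j}$, one at a time.

As $N'>2N$, the progressions counted are progressions of integers. Those with $y=0$, or with a term below $\sqrt N$, contribute $o(N^2)$. Any other progression counted gives the required $n_j=W(x+jy)+b$. This proves Theorem~\ref{th5}.\qed

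\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We use a theorem of Erd\H os \cite{Er} in the following form. Given $\ve$ and $k$, if the finite sets $V_1,\dots,V_4$ are large enough, then every subset of $V_1\times\dots\times V_4$ of density at least $\ve$ contains a product $A_1\times\dots\times A_4$ with $|A_i|=k$.

\begin{proof}[Proof of Theorem~\ref{th2}]
First let $|\cH|=K$ be finite, and take $\cS$ from Theorem~\ref{th5}. Join $h<h'$ by an edge if they are consecutive elements of some $S\in\cS$, and call $h'$ a successor of $h$.

For any $h_0$, the differences $h'-h_0$, with $h'$ a successor of $h_0$, form a universal set. Indeed, given $d_1,\dots,d_m$ of this form, choose $S_j$ in which $h_0$ and $h_0+d_j$ are consecutive, and take $p_j=n_j+h_0$ in (ii). Moreover (i) implies:
\begin{quote}
$(*)$ If $A_1,\dots,A_4\subseteq\cH$ are disjoint sets of size $k_0$, then some edge joins two of them.
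\end{quote}

Suppose that every vertex has fewer than $(1/3-\ve)K$ successors. Put $r=\lfloor\ve K/2\rfloor$. Choose $x_1$ among the first $r$ elements of $\cH$. For $i=2,3,4$, continue through $\cH$ from where we stopped, collect the next $r$ elements that are not successors of any of $x_1,\dots,x_{i-1}$, and choose $x_i$ among them. In all we pass at most $4r+3(1/3-\ve)K\le K$ elements, so this is always possible.

We obtain $r^4$ increasing quadruples containing no edge. For large $K$, Erd\H os's theorem gives a product $A_1\times\dots\times A_4$ of such quadruples with $|A_i|=k_0$. This contradicts $(*)$.

If $\cH$ is infinite, form the graphs for its initial segments, and pass to a subsequence along which each pair is eventually an edge or eventually a non-edge. The limit graph satisfies $(*)$. Its sets of successors still give universal sets, since a word involves only finitely many edges.

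Suppose that every set of successors has upper relative density less than $1/3-\ve$. Choose successive long segments $V_1,\dots,V_4$ of $\cH$ so that each vertex in one of them is joined to at most a proportion $1/3-\ve/2$ of each later one. Choosing $x_i\in V_i$ in turn, we see that a proportion at least $\ve^3$ of the quadruples contain no edge. Again this contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The lower bound follows from Theorem~\ref{th2} applied to a largest admissible subset of $[0,Y]$.

Conversely, let $\cD$ be finite and universal, and let $q$ be a prime. Take a word whose entries in the places $1,1+q,1+2q,\dots$ run through $\cD$, and a corresponding progression with $p_1>q$. Its terms in these places are congruent to $p_1$ modulo $q$. Hence $q$ divides none of the numbers $p_1+d$ with $d\in\{0\}\cup\cD$. So $\{0\}\cup\cD$ is admissible, and $|\cD|<K(Y)$.
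\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Take an admissible $\cH\subseteq[0,Y]$ of size $K=K(Y)$. Call $\ell+1$ consecutive elements of a member of $\cS$ a run. By the tests of kind (II), every $k_\ell$-element subset of $\cH$ contains a run. So there are at least $\binom K{\ell+1}/\binom{k_\ell}{\ell+1}$ runs, and $\gg_\ell K^\ell$ of them have the same first element $h_0$. Subtract $h_0$ from their other elements and apply (ii).

For the upper bound, the preceding proof shows that $0$ and the elements of all members of the family together form an admissible set. So there are at most $\binom{K(Y)}\ell$ members.
\end{proof}

\section{The density of the gaps. Proof of Theorem \ref{th4}}

The argument is that of Li and Ma \cite{LM}. Let $\cD^*$ be the set of $d$ for which $\{d\}$ is universal; its elements are even. By $(*)$, if the union of four disjoint sets of size $k_0$ is admissible, then some difference between two of the sets lies in $\cD^*$.

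Suppose that $\cD^*$ has lower density less than $1/6$. Along some sequence $Y\to\infty$, its relative densities in the classes $0,2,4$ modulo $6$ in $[1,Y]$ tend to limits with $\alpha_0+\alpha_2+\alpha_4<1$. For a suitable $a\in\{2,4\}$ we then have $\alpha_0+2\alpha_a=1-2\ve$ with $\ve>0$.

Let $Y_0=0$, and choose $Y_1,\dots,Y_4$ from this sequence, each very large compared with the preceding one. Let $V_i$ consist of the integers in $(Y_{i-1},Y_i]$ congruent modulo $6$ to $0$ for $i=1,2$, and to $a$ for $i=3,4$. Choose $x_i\in V_i$ in turn. For $i=2,3,4$, the proportion of choices creating a difference in $\cD^*$ is at most $\alpha_0+\ve$, $2\alpha_a+\ve$ and $\alpha_0+2\alpha_a+\ve$ respectively. So a proportion at least $\ve^3$ of the quadruples have no difference in $\cD^*$.

Erd\H os's theorem gives a product $A_1\times\dots\times A_4$ of such quadruples with the $A_i$ as large as we please. Shrink each $A_i$ to $k_0$ elements lying in a single class modulo $\prod_{5\le p\le4k_0}p$. Their union occupies one class modulo $2$, two modulo $3$, at most four modulo each prime $5\le p\le4k_0$, and at most $4k_0$ modulo each larger prime. It is therefore admissible, a contradiction.\qed

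\section{Further problems}

Theorem~\ref{th2} should hold with $1$ in place of $1/3$. The parity heuristic of \cite{Pol, Section 8} suggests that sieve methods cannot detect prime pairs whose difference is not divisible by $3$. If so, they cannot pass $1/2$ in Theorem~\ref{th2}, and the constant $1/6$ in Theorem~\ref{th4} is already their limit.

The proof above would give $1/2$ if three parts could replace four in Lemma~\ref{l5}. This would require bringing the density of the majorant in Lemma~\ref{l4} below $3$, which we are unable to do.

\end{document}
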